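\documentclass[oneside,leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\ga{\mathfrak{a}} \def\gb{\mathfrak{b}} \def\gf{\mathfrak{f}}
\def\gg{\mathfrak{g}} \def\gh{\mathfrak{h}} \def\gi{\mathfrak{i}}
\def\gk{\mathfrak{k}} \def\gl{\mathfrak{l}} \def\gm{\mathfrak{m}}
\def\gp{\mathfrak{p}} \def\gq{\mathfrak{q}} \def\gs{\mathfrak{s}}
\def\gt{\mathfrak{t}} \def\gu{\mathfrak{u}} \def\gz{\mathfrak{z}}
\def\so{\mathfrak{so}} \def\su{\mathfrak{su}} \def\gsp{\mathfrak{sp}}
\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\bH{\mathbb{H}} \def\bO{\mathbb{O}}
\def\Ad{{\rm Ad}} \def\ad{{\rm ad}\,} \def\rank{{\rm rank}\,}
\def\dist{{\rm dist}} \def\diag{{\rm diag}} \def\Herm{{\rm Herm}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

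\title{Homogeneity for Riemannian Quotients of\\ Normal Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M=G/H$ be a compact simply connected normal homogeneous space. We
determine the isometries of constant displacement on $M$, and for every
finite group $\Gamma$ of such isometries we decide whether
$\Gamma\backslash M$ is homogeneous. There is no restriction on the compact
group $G$, on $H$, or on the components of the isometry group that $\Gamma$
meets. Homogeneity fails in exactly two ways. One comes from hyperplane
reflections and a class of polar representations, which we classify. The other
comes from $G_2\subset Spin(7)$ and cannot be seen on cyclic subgroups of
$\Gamma$. It follows that Wolf's Homogeneity Conjecture holds on all these
spaces for groups of odd order. For simple $G$ we list all the spaces on
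which the conjecture fails.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{sec1}

The {\em Homogeneity Conjecture} of J. A. Wolf concerns a riemannian covering
$M\to\Gamma\backslash M$ in which $M$ is simply connected and homogeneous. It
predicts that $\Gamma\backslash M$ is homogeneous exactly when each
$\gamma\in\Gamma$ has {\em constant displacement}, meaning that
$\dist(x,\gamma x)$ does not depend on $x$.

The main theorem of \cite{W2016} asserts this for isotropy--split spaces.
Those are normal homogeneous spaces $G/K_1$ fibered over $G/K_1K_2$. The
theorem assumes that $K_1K_2$ has maximal rank, or that the base is symmetric,
or that $\Gamma$ lies in the identity component $I^0(M)$ of the isometry group
$I(M)$. Yan and Zhang \cite{YZ2026} recently found counterexamples on oriented
real flag manifolds. Some of them are isotropy--split Stiefel manifolds, so the
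assertion of \cite{W2016} needs exceptions. Yan, Zhang and Zhang
\cite{YZZ2026} then settled the case where $G$ is simple and
$\Gamma\subset I^0(M)$.
\medskip

This paper settles the question for all $\Gamma$, assuming only that
\begin{equation}\label{setup}
\begin{aligned}
&G \text{ is a compact connected Lie group with an invariant inner product on }\gg,\\
&H \text{ is a closed subgroup, and }\gh\text{ contains no nonzero ideal of }\gg,\text{ and}\\
&M=G/H \text{ is simply connected and carries the induced normal metric.}
\end{aligned}
\end{equation}
The problem splits along the de Rham decomposition (Lemma \ref{derham}), and
the conjecture is true for symmetric spaces \cite{W1962}. So nothing is lost if
we also assume that
\begin{equation}\label{irred}
\begin{aligned}
&M \text{ is irreducible, and is isometric neither to a round sphere}\\
&\text{nor to a simple Lie group with bi--invariant metric.}
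\end{aligned}
\end{equation}
Then each isometry $\gamma$ acts on $\gg$ by an automorphism $\Ad(\gamma)$.
A {\em reflection ideal} of $\gamma$ is an $\Ad(\gamma)$--stable ideal of $\gg$
that can be identified with some $\so(m)$, $m\geq4$, so that $\Ad(\gamma)$ is
conjugation by a hyperplane reflection and $H$ is not transitive on the sphere
$S^{m-1}$.

Let $\Gamma$ be a finite group of isometries of constant displacement. Our main
result, Theorem \ref{main}, says that $\Gamma\backslash M$ is inhomogeneous if
and only if at least one of the following holds.
\begin{itemize}
\item[(R)] Some element of $\Gamma$ has a reflection ideal.
\item[(S)] $\gg$ has a $\Gamma$--stable ideal $\so(7)$, the projection of $\gh$
to that ideal is $\gg_2$, and $\Gamma$ acts on the ideal through a noncyclic
subgroup of a conjugate of $SO(3)\times\{I_4\}$.
\end{itemize}
Theorem \ref{cw} describes all isometries of constant displacement, including
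those in (R). Theorem \ref{simple} turns this into an explicit list when $G$ is
simple. For other $G$ the answer is a criterion on $(\gg,\gh)$ and its
automorphisms rather than a list of spaces. Case (S) does not occur for simple
$G$. It gives inhomogeneous quotients for which every cyclic subgroup of
$\Gamma$ has a homogeneous quotient.
\medskip

Section \ref{sec2} introduces the polar representations that govern (R), which
we call admissible. Section \ref{sec3} makes the reduction to (\ref{irred}) and
expresses displacement as the distance from a twisted conjugacy class to a coset
of $H$. Section \ref{sec4} collects some facts on automorphisms.
\medskip

Section \ref{sec5} contains the central argument. We study nearest points of the
class and the coset, and show that $H$ is transitive on each factor of the class
except for factors that come from reflections. Section \ref{sec6} deduces the
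description of the isometries of constant displacement.
\medskip

Section \ref{sec7} classifies the admissible representations. Section
\ref{sec8} proves the main theorem, draws its consequences, and compares them
with earlier work.

\section{Some Special Classes of Polar Representations}\label{sec2}

Let $H\subset SO(V)$ be compact and connected. A {\em section} is a subspace $E$
that meets every orbit and satisfies $\gh E\perp E$. If there is a section then
the representation is {\em polar}, of {\em rank} $\dim E$. By Sard's theorem a
section contains a vector $v$ with $\gh v=E^\perp$, and we call such $v$
{\em regular}. Conversely, if $\gh E\perp E$ and $\gh v=E^\perp$ for some
$v\in E$, then $E$ is a section, because $\langle\cdot,v\rangle$ takes its
maximum on any orbit at a point of $(\gh v)^\perp$.

We say that $(H,V)$ is {\em admissible} if
\begin{equation}\label{adm}
\text{some } u\in O(V) \text{ normalizes } H
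\text{ and has a section } E \text{ as its fixed point set.}
\end{equation}
In that case the centralizer of $u$ in $\gh$ preserves $E$, so it annihilates $E$.

\begin{lemma}\label{polar}
Let $E$ be a section and let $v\in E$ be regular.
\begin{itemize}
\item[{\rm(1)}] If $Y\in\gh$ and $Yv=0$ then $YE=0$.
\item[{\rm(2)}] If $H\ne1$ and $\dim E\geq2$ then the orbits in the unit sphere
do not all have the same dimension.
\item[{\rm(3)}] Let $H$ be a torus and let $u$ be as in {\rm(\ref{adm})}. Then
$V$ is the sum of $V^H\subset E$ and of planes on which $H$ acts with linearly
independent weights, and $u$ acts on each of those planes as a reflection.
\end{itemize}
\end{lemma}

\begin{proof}
For $e\in E$ and $Y,Y'\in\gh$ we have
$\langle Ye,Y'v\rangle-\langle Y'e,Yv\rangle=-\langle e,[Y,Y']v\rangle=0$.
This proves (1), and shows that $Yv\mapsto Ye$ is a symmetric operator on
$E^\perp$. For (2), take $e\notin\R v$ and let $t$ be an eigenvalue of that
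operator. Then $\gh(e-tv)$ is a proper subspace of $E^\perp=\gh v$.

For (3), view each nontrivial isotypic component $V_\mu$ as a complex space on
which $Y\in\gh$ acts by $i\mu(Y)$, and let $v_\mu$ be the component of $v$. The
space $E=(\gh v)^\perp$ contains $V^H$, $v_\mu$, and the hermitian
orthocomplement of $v_\mu$ in $V_\mu$. It contains no complex line of $V_\mu$,
so $V_\mu=\C v_\mu$. A relation $\sum t_\mu\mu=0$ puts
$\sum it_\mu v_\mu/|v_\mu|^2$ in $E$. That vector is then orthogonal to each
$\gh v_\mu$, so each $t_\mu=0$. Hence $E=V^H\oplus\sum\R v_\mu$. Finally $u$
permutes the $V_\mu$, and it fixes $v_\mu$ but not $iv_\mu$.
\end{proof}

Here are the basic examples. The group $H$ is the image in $SO(V)$ of the group
listed, and $\Herm_0$ denotes hermitian matrices of trace zero.
{\small
\begin{equation}\label{table}
\begin{array}{l|l|c|l|l}
H & V & \text{rank} & u_0 & B\\ \hline
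SO(n),\ n\geq1 & \R^n & 1 & \diag(1,-I_{n-1}) & 1\\
G_2 & \R^7 & 1 & 1 & G_2\\
SU(n),\ U(n),\ n\geq3\text{ odd} & \C^n & 1 & x\mapsto\bar x & SO(n)\\
L \text{ simple} & \gl & \rank L & 1 & L\\
Sp(n),\ n\geq3 & \Herm_0(n,\bH) & n-1 & 1 & Sp(n)\\
F_4 & \Herm_0(3,\bO) & 2 & 1 & F_4\\
SO(2)\times SO(n),\ n\geq4\text{ even} & \R^2\otimes\R^n & 2 &
   d\otimes\diag(d,I_{n-2}) & SO(n-2)\\
U(n)\times U(n),\ n\geq2 & \C^{n\times n} & n & x\mapsto x^* & \diag\,U(n)\\
Sp(n)\times Sp(n),\ n\geq2 & \bH^{n\times n} & n & x\mapsto x^* & \diag\,Sp(n)\\
U(n),\ n\geq4;\ SU(n),\ n\geq5\text{ odd} & \Lambda^2\C^n & \lfloor n/2\rfloor &
   x\mapsto\bar x & SO(n)\\
U(1)\times E_6 & \Herm(3,\bO)\otimes\C & 3 & x\mapsto\bar x & F_4
\end{array}
\end{equation}}%
The bar is complex conjugation and $d=\diag(1,-1)$. In each row $u_0$ normalizes
$H$ and commutes with the subgroup $B$. Let $S$ be the usual maximal torus of
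$B$. The vectors fixed by both $u_0$ and $S$ form the standard section. It is a
line in the first three rows, a Cartan subalgebra of $\gl$ or of
$\so(n)=\Lambda^2\R^n$ in the fourth and tenth rows, and the space of real
diagonal matrices in $V$ in the others. For generic $s\in S$ that section is the
fixed point set of $u=su_0$. So every entry of (\ref{table}) is admissible.

\section{The Isometry Group of $M$}\label{sec3}

Assume (\ref{setup}). Then $H$ is connected. Write $o=1H$ and $\gm=\gh^\perp$.
The ideal $\gm+[\gm,\gm]$ has its orthocomplement inside $\gh$, so it is all of
$\gg$. We recall from \cite{W1962} that $\Gamma\backslash M$ is homogeneous if and
only if the centralizer of $\Gamma$ in $I(M)$ is transitive on $M$, and that an
isometry with transitive centralizer has constant displacement.

\begin{lemma}\label{derham}
The de Rham factors of $M$ are spaces $M_i=G_i/H_i$ as in {\rm(\ref{setup})},
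with $\gg=\bigoplus\gg_i$ and $\gh=\bigoplus\gh_i$. A finite group $\Gamma$ of
isometries of constant displacement preserves the factors, and acts on $M_i$
through a group $\Gamma_i$ of the same kind. Further, $\Gamma\backslash M$ is
homogeneous if and only if each $\Gamma_i\backslash M_i$ is homogeneous.
\end{lemma}

\begin{proof}
Compare \cite[\S\S3--4]{YZ2026}. Let $\gm=\bigoplus\gm_i$ be the splitting at
$o$. Mixed planes are flat, so the curvature formula for normal metrics gives
$[\gm_i,\gm_j]=0$ for $i\ne j$. The subalgebras $\gg_i$ generated by the $\gm_i$
are therefore commuting ideals with sum $\gg$. They are mutually orthogonal
because $\gg_i=\gm_i+[\gg_i,\gg_i]$. That gives the first statement. The second
is \cite[Theorem 3.1.2 and Corollary 3.1.3]{W1962}. The third follows, since
$I^0(M)=\prod I^0(M_i)$.
\end{proof}

From now through Section \ref{sec6} we assume (\ref{irred}) as well. Then $\gh$
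has nonzero projection to each simple ideal of $\gg$, for otherwise $M$ would have
a simple group as a factor.

\begin{proposition}\label{normalizes}
Every isometry $\gamma$ of $M$ normalizes the algebra $\gg$ of Killing vector
fields, and $\Ad(\gamma)$ preserves the inner product on $\gg$.
\end{proposition}

\begin{proof}
Olmos and Reggiani \cite[Theorem 1.1]{OR2012} proved that every isometry of a
compact, locally irreducible, naturally reductive space preserves the canonical
connection, unless the space is a sphere, a real projective space, or a simple
group with bi--invariant metric. So $\gamma$ normalizes the transvection algebra
$\gm+[\gm,\gm]=\gg$. For the second statement we may assume $\gamma o=o$. Then
$\Ad(\gamma)$ preserves $\gh$ and the space $\gm$ of infinitesimal transvections
at $o$, and it is orthogonal on $\gm$. It is orthogonal on $\gh$ because
$\gh=[\gm,\gm]_\gh$ and
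$\langle Y,[\xi,\eta]\rangle=\langle[Y,\xi],\eta\rangle$ for $Y\in\gh$ and
$\xi,\eta\in\gm$.
\end{proof}

We may take $G$ to be the product of the connected center of its image in $I(M)$
with the simply connected group for $[\gg,\gg]$. Then $\Ad(\gamma)$ integrates to
an automorphism of $G$. Form the corresponding semidirect product
$\widehat G=G\rtimes\Z$ and write $\gamma$ also for the generator of $\Z$. The
group $\widehat G$ acts on $M$ by isometries. Give the coset $G\gamma$ the metric
of $G$. It contains the compact submanifolds
\begin{equation}\label{CP}
C=\{x\gamma x^{-1}\mid x\in G\}\quad\text{and}\quad
P=\{h\in G\gamma\mid ho=o\}.
\end{equation}
Here $P$ is a coset of $H$, and $G$ acts on $C$ by conjugation. The map
$y\mapsto yo$ is a riemannian submersion $G\gamma\to M$, so
$\dist(x^{-1}o,\gamma x^{-1}o)=\dist(x\gamma x^{-1},P)$. That proves

\begin{lemma}\label{equidistant}
$\gamma$ has constant displacement if and only if $\dist(c,P)=\dist(C,P)$ for
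every $c\in C$.
\end{lemma}

A superscript will denote a fixed point set. A compact group with an open orbit
on a connected manifold is transitive. Thus $\gg=\gh+\gg^\gamma$ if and only if
$H$ is transitive on $C$, and if and only if the centralizer of $\gamma$ in $G$
is transitive on $M$.

\section{Digression: Automorphisms of Compact Lie Algebras}\label{sec4}

In this section Lie algebras are compact, with invariant inner products, and
automorphisms are orthogonal. We use two standard facts. First, an automorphism
of a nonzero semisimple algebra has a nonzero fixed vector. Second,
\begin{equation}\label{generate}
\text{if }\gl\text{ is a subalgebra then }\gl^\perp+[\gl^\perp,\gl^\perp]
\text{ is an ideal.}
\end{equation}
An ideal is {\em $\theta$--minimal} if it is minimal among the nonzero semisimple
ideals stable under the automorphism $\theta$. This notion depends only on
$\theta$ modulo inner automorphisms. By (\ref{generate}), a $\theta$--minimal
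algebra is generated by the orthocomplement of any proper $\theta$--stable
subalgebra.

\begin{lemma}\label{twisted}
Let $\theta$ be an automorphism of $\gh$ and let $\gs$ be maximal abelian in
$\gh^\theta$. Let $\gh(\zeta,\lambda)\subset\gh_\C$ be the space on which
$\theta=\zeta$ and $\gs$ acts with weight $\lambda$.
\begin{itemize}
\item[{\rm(1)}] The centralizer of $\gs$ in $\gh$ is abelian.
\item[{\rm(2)}] If $\lambda\ne0$ then $\dim\gh(\zeta,\lambda)\leq1$.
\item[{\rm(3)}] Suppose $\gh=\gu_1+\gu_2$, where the $\gu_i$ are
$\theta$--stable subalgebras containing $\gs$. Then each simple ideal of $\gh$
lies in $\gu_1$ or in $\gu_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (1) and (2) are classical. The $\theta$--fixed part of the centralizer is
$\gs$, which is central in it. So $\theta$ has no fixed vector in its derived
algebra, and (1) follows. For (2) let $0\ne Y\in\gh(\zeta,\lambda)$. Then
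$[Y,\bar Y]\in\gs_\C$ is a nonzero multiple of the vector dual to $\lambda$, and
$Y,\bar Y$ generate an $\mathfrak{sl}_2$. If $Y'\in\gh(\zeta,\lambda)$ is
hermitian orthogonal to $Y$, then $[\bar Y,Y']$ lies in $\gs_\C$ and is orthogonal
to $\gs$, so it vanishes. A lowest weight vector cannot have positive weight, so
$Y'=0$.

For (3), note that $\gu_1^\perp\cap\gu_2^\perp=0$. By (2), a space
$\gh(\zeta,\lambda)$ with $\lambda\neq0$ lies in the complexification of $\gu_i$
or of $\gu_i^\perp$. Let $Y_i\in(\gu_i^\perp)_\C$ span such a space, of weight
$\lambda_i$. Then $Y_1\in(\gu_2)_\C$ and $Y_2\in(\gu_1)_\C$, so
$[Y_1,Y_2]\in(\gu_1^\perp\cap\gu_2^\perp)_\C=0$. Likewise $[\bar Y_1,Y_2]=0$.
Hence $\lambda_1\perp\lambda_2$. So the subspaces $\gs_i\subset\gs$ spanned by the
weights of $\gu_i^\perp$ are mutually orthogonal.

Let $\gb$ be a $\theta$--minimal ideal, so $\gs\cap\gb\ne0$. If
$\gb\not\subset\gu_i$ then $\gb$ lies in the ideal
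$\gu_i^\perp+[\gu_i^\perp,\gu_i^\perp]$. An element of $\gs$ orthogonal to $\gs_i$
centralizes that ideal, so it is orthogonal to $\gb$. Thus
$\gs\cap\gb\subset\gs_i$. This cannot hold for both values of $i$.
\end{proof}

The next lemma is how we will recognize a reflection.

\begin{lemma}\label{ranktwo}
Let $\gg$ be $\varphi$--minimal, $\ga=\gg^\varphi$ and $\gp=\ga^\perp$. Suppose
that $Z\in\ga$, that $\Pi=[Z,\gp]$ has dimension $2$, and that $\varphi=-1$ on
$\Pi$. Then either
\begin{itemize}
\item[{\rm(a)}] the center of $\ga$ contains an element $J$ with
$(\ad J)^2=-1$ on $\gp$, or
\item[{\rm(b)}] $\gg\cong\so(m)$, $m\geq4$, and $\varphi$ is conjugation by a
hyperplane reflection.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gq=(\gg^{\varphi^2})^\perp\subset\gp$. Then $[Z,\gq]\subset\gq\cap\Pi=0$.
Since $Z$ is not central, $\gq$ does not generate $\gg$, so $\gq=0$. Now
$(\gg,\ga)$ is an irreducible symmetric pair and $\ga\subset\so(\gp)$. If the pair
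is hermitian we have (a). Otherwise $\gp_\C$ is irreducible under $\ga$, and
$N=\dim\gp\geq3$.

The eigenvalues of $Z$ give a grading $\gp_\C=\gp_{-1}+\gp_0+\gp_1$ with
dimensions $1,N-2,1$. The induced grading of $\so(\gp)_\C$ has degrees $-1,0,1$,
and its part of degree $-1$ has dimension $N-2$. The line $\gp_1$ is stable under
$\ga_0+\ga_1$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem,
$\gp_0=\ga_{-1}\gp_1$. So $\dim\ga_{-1}=N-2$, and $\ga$ contains
$\Pi\wedge\Pi^\perp$, which generates $\so(\gp)$. Thus $\ga=\so(\gp)$, the
symmetric space is a sphere, and we have (b).
\end{proof}

\section{Isometries of Constant Displacement: Nearest Points}\label{sec5}

Fix an isometry $\gamma$, with $C$ and $P$ as in (\ref{CP}). For inner
$\Ad(\gamma)$, nearest pairs were studied in \cite[Lemma 2.1]{YZZ2026}, where
parts (1) and (3) of the next lemma are obtained. The use of Sard's theorem to
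bound weight multiplicities appears, for left translations, in
\cite[Lemma 2.6]{YZZ2026}.

\begin{lemma}\label{nearest}
Let $h\in G\gamma$, and let $c=\exp(X)h\in C$ with $|X|=\dist(h,C)$. Write
$\theta=\Ad(h)$ and $\varphi=\Ad(c)$.
\begin{itemize}
\item[{\rm(1)}] $\varphi X=\theta X=X$. In particular $\varphi=e^{\ad X}\theta$
commutes with $\theta$.
\item[{\rm(2)}] Let $0\ne w\in\gg_\C$ with $\theta w=e^{2\pi ia}w$, $0<a<1$, and
$[X,w]=2\pi ib\,w$. Then $0\leq a+b\leq1$.
\item[{\rm(3)}] If $h\in P$ and $|X|=\dist(P,C)$, then $\Ad(k)X\perp\gh$ for all
$k$ in the centralizer $Z_G(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
The geodesic $\exp(tX)h$ meets $C$ orthogonally, and the tangent space of $C$ at
$c$ is the right translate of $(1-\varphi)\gg$. That gives (1).

If (2) fails then $b\ne0$ and $a+tb\in\Z$ for some $t$ with $0<t<1$. Then
$y=\exp(tX)h$ fixes $w$, so some $z\in Z_G(y)$ has $\Ad(z)X\ne X$. Follow the
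geodesic from $h$ to $y$, and then follow its $z$--conjugate from $y$ to
$zcz^{-1}$. This path from $h$ to $C$ has length $|X|$ and has a corner, which is
impossible.

In (3), $\exp(t\Ad(k)X)h$ is again a shortest path from $P$ to $C$, so it is
orthogonal to $P$.
\end{proof}

Given such $h$ and $c$ we write $\gk=\gg^\theta$, $\ga=\gg^\varphi$ and
$\gp=\ga^\perp$. Let $\gf$ be the sum of the simple ideals of $\gk$ that are not
contained in $\ga$.

\begin{proposition}\label{goodpair}
If $\gamma$ has constant displacement, then $h\in P$ and $c=\exp(X)h\in C$ can be
chosen so that $|X|=\dist(P,C)$ and
\begin{equation}\label{relations}
\gf\perp\gh,\qquad[\gh^\theta,\gf]=0,\qquad[\gh^\theta,X]=0,\qquad
\gg=\gh+\gf+\ga.
\end{equation}
\end{proposition}

\begin{proof}
Fix $h_0\in P$, a maximal torus $S$ of $Z_H(h_0)$, and a maximal torus
$T\supset S$ of $Z_G(h_0)$. By de Siebenthal's theorem \cite{S1956}, every element
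of $P=Hh_0$ is $H$--conjugate to an element of $Sh_0$. If $h\in Sh_0$ then
$\Ad(h)$ and $\Ad(h_0)$ agree on the centralizer of $\gt$, so $T$ is a maximal
torus of $Z_G(h)$ too.

The submanifolds $C$ and $Th_0$ are orthogonal wherever they meet, so
$C\cap Th_0$ is finite. Hence there are only countably many pairs
$(Y,X)\in\gs\times(\gt\cap\gs^\perp)$ with $\exp(X+Y)h_0\in C$ and
$|X|=\dist(P,C)$. Each gives points $h=\exp(Y)h_0$ and $c=\exp(X)h$, and a map
$$
H\times Z_G(h)^0\to C,\qquad(x,k)\mapsto(xk)c(xk)^{-1}.
$$
The images of these maps cover $C$. Indeed, by Lemma \ref{equidistant} any point
of $C$ is $\exp(X)h$ with $h\in P$ and $|X|=\dist(P,C)$. Conjugate by $H$ to put
$h$ in $Sh_0$, and then by $Z_G(h)^0$ to put $X$ in $\gt$. Lemma
\ref{nearest}(3) then gives $X\perp\gs$. By Sard's theorem one of the maps has a
regular point $(x,k)$. After replacing $c$ by $kck^{-1}$ and $X$ by $\Ad(k)X$ we
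have $\gg=\gh+\gk+\ga$.

Let $\gk_X$ be the sum of the simple ideals of $\gk$ in which $X$ has nonzero
component. It lies in the span of $\Ad(Z_G(h)^0)X$, so $\gk_X\perp\gh$. The
complementary ideal of $\gk$ therefore contains $\gh^\theta$. That ideal commutes
with $X$, so it lies in $\ga$. Thus $\gf\subset\gk_X$ and $\gk\subset\gf+\ga$, and
(\ref{relations}) follows.
\end{proof}

\begin{proposition}\label{rigidity}
In {\rm Proposition \ref{goodpair}}, let $\gg_j$ be a $\varphi$--minimal ideal
with $\gf\cap\gg_j\ne0$. Then $\gg_j\cong\so(m)$, $m\geq4$, and $\varphi$ acts on
it as conjugation by a hyperplane reflection.
\end{proposition}

\begin{proof}
Project $H$, $X$, $\gf$, $\gk$ and $\ga$ to this factor and drop the index $j$.
The relations (\ref{relations}) and Lemma \ref{nearest}(1),(2) persist. Now $\gg$
is $\varphi$--minimal, $\gf\ne0$, and $\gh\ne0$. We will find an element $Z$ as in
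Lemma \ref{ranktwo} and exclude alternative (a) of that lemma.
\medskip

{\bf Case $\gh^\theta\ne0$.} Let $\gs$ be maximal abelian in $\gh^\theta$, and let
$\gt$ be maximal abelian in $\gk$ with $\gs+\R X\subset\gt$. Then
$\gt\subset\ga$. Let $\Delta$ be the set of roots $\alpha$ of $(\gk,\gt)$ with
$e^{\alpha(X)}\ne1$. It is not empty. Its root spaces lie in $\gf_\C$ and span
$(\gk\cap\gp)_\C$. Fix $\alpha\in\Delta$, with coroot $\alpha^\vee$ and subalgebra
$\su(2)_\alpha\subset\gf$.

Let $U\subset\gg_\C$ be a joint eigenspace of $\theta$ and $\gs$ with nonzero
$\gs$--weight. It is stable under $\gf$, $\gt$ and $\varphi$. Each of $\gh$, $\gf$,
$\ga$ is stable under $\theta$ and $\gs$, and $\gf$ has weight zero. So
$U=(U\cap\gh_\C)+U^\varphi$, and Lemma \ref{twisted}(2) gives
$\dim U/U^\varphi\leq1$.

Decompose $U$ orthogonally into $\alpha$--strings of $\gt$--weight vectors. These
are eigenvectors of $\varphi$, and consecutive eigenvalues in a string have ratio
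$e^{\alpha(X)}\ne1$. Since at most one of the vectors is not fixed by $\varphi$,
there is at most one string of length $>1$, and its length is $2$ or $3$. If there
is such a string, then a generator $Y$ of $U\cap\gh_\C$ has a nonzero component
$y$ in it. From $[Y,\bar Y]\in\gh_\C$ and $\gf\perp\gh$ we get
$\langle[W,y],\bar y\rangle=0$ for all $W\in\su(2)_\alpha$. No nonzero vector of
the module $\C^2$ has that property. So the string has length $3$, its two ends
are fixed by $\varphi$, and $e^{\alpha(X)}=-1$.

The spaces $U$ span the orthocomplement of the centralizer of $\gs\ne0$, so they
generate $\gg_\C$. It follows that a string of length $3$ does occur, and that all
eigenvalues of $\ad\alpha^\vee$ on $\gg_\C$ are even. In particular
$\alpha(X)=2\pi ib_\alpha$ with $b_\alpha\in\frac12+\Z$. All this holds for every
$\alpha\in\Delta$.

We claim that $\ad\alpha^\vee$ vanishes on $\gp_\C$ except on the root spaces for
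$\pm\alpha$. If $\beta\in\Delta$ and $\beta\ne\pm\alpha$, then
$\beta(\alpha^\vee)$ and $\alpha(\beta^\vee)$ are even and their product lies
between $0$ and $3$, so both vanish. That takes care of $\gk\cap\gp$. Next let
$w\in(\gk^\perp)_\C$ be an eigenvector of $\theta$ and $\gt$, with $a$ and $b$ as
in Lemma \ref{nearest}(2), and suppose that its $\alpha^\vee$--weight is
$2n\ne0$. The Weyl reflection in $\alpha$ gives an eigenvector with the same $a$
and with $b'=b-2nb_\alpha$. Both $a+b$ and $a+b'$ lie in $[0,1]$, and they differ
by at least $1$. So $a+b\in\{0,1\}$ and $w\in\ga_\C$. The claim follows.

Thus $Z=i\alpha^\vee$ satisfies the hypotheses of Lemma \ref{ranktwo}. Suppose
there were an element $J$ as in (a). It commutes with $\gt$ and is fixed by
$\theta=e^{-\ad X}\varphi$, so $J\in\gt$, and $\alpha(J)\ne0$. But $J$ annihilates
both ends of a string of length $3$, whose weights differ by $2\alpha$. So (a) is
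impossible.
\medskip

{\bf Case $\gh^\theta=0$.} Now $H$ is a torus. Identify $C$ with $G/Z_G(c)$ and
give it the normal metric. Let $F$ be the connected subgroup for $\gf$, and let
$\Sigma$ be the $F$--orbit of $c$. At a point $c'=kck^{-1}$ of $\Sigma$, use primes
for the $\Ad(k)$--conjugates of $X$, $\varphi$, $\ga$ and $\gp$. Since $\gf$ is
$\varphi'$--stable, the tangent space to $\Sigma$ at $c'$ is
$\gf\cap\gp'=\gk\cap\gp'$. So $\Sigma$ is totally geodesic, and it is everywhere
orthogonal to the $H$--orbits because $\gf\perp\gh$. By (\ref{relations}) its
tangent space at $c$ is the full normal space of the $H$--orbit. Hence $\Sigma$
meets every $H$--orbit. In other words the action of $H$ on $C$ is polar, with
section $\Sigma$.

Some isotropy algebra of this action is nonzero. If not, define an $\gh$--valued
$1$--form $\omega$ on $C$ that sends the vector field of $Y\in\gh$ to $Y$ and
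vanishes on vectors normal to the orbits. It is $H$--invariant, so $d\omega$
vanishes when one argument is tangent to an orbit. The kernel of $\omega$ is
tangent to the translates of $\Sigma$, hence integrable, so $d\omega=0$. As $C$
has finite fundamental group, $\omega$ is exact. Its components then vanish
somewhere on the compact manifold $C$, contrary to the definition of $\omega$.

So we have $c'\in\Sigma$ with $\gh'=\gh\cap\ga'\ne0$. The algebra $\gh'$ acts
faithfully on $\gp'$, and acts trivially on the tangent space of the $H$--orbit. A
slice representation of a polar action is polar, with the tangent space of the
section as a section \cite[\S4]{PT1987}. Here that section is $\gk\cap\gp'$, which
is the fixed point set of $\theta$, and $\theta$ normalizes $\gh'$. Lemma
\ref{polar}(3) now gives $Z\in\gh'$ such that $\Pi=[Z,\gp']$ is a plane on which
$\theta$ is a reflection.

The automorphism $\varphi'$ commutes with $\ad Z$ and $\theta$, so it preserves
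both eigenlines of $\theta$ in $\Pi$. It has no fixed vector in $\gp'$, so
$\varphi'=-1$ on $\Pi$. Thus Lemma \ref{ranktwo} applies to $\varphi'$. An element
$J$ as in (a) would give a complex structure on $\Pi$ commuting with the
reflection $\theta=e^{-\ad X'}\varphi'$. So (b) holds for $\varphi'$, and hence for
its conjugate $\varphi$.
\end{proof}

\section{Isometries of Constant Displacement: The Classification}\label{sec6}

Let $\gamma$ be any isometry of $M$. Its reflection ideals are
$\Ad(\gamma)$--minimal. List them as $\so(V_1),\dots,\so(V_r)$, with $r\geq0$, and
let $\gg'$ be the complementary ideal. Write $r_w$ for the reflection in
$w^\perp$, and choose unit vectors $w_j\in V_j$ so that $\Ad(\gamma)$ is
conjugation by $r_{w_j}$ on $\so(V_j)$. The action of $G$ on $V=\bigoplus V_j$
extends to a representation
$$
\rho:\widehat G\to O(V)\quad\text{with}\quad
\rho(\gamma)=r_{w_1}\oplus\dots\oplus r_{w_r}.
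$$
The centralizer of $\gamma$ in $Spin(V_j)$ is the stabilizer of $w_j$. So the
riemannian product decomposition $G=\prod Spin(V_j)\times G'$ gives an equivariant
decomposition
$$
C=S(V_1)\times\dots\times S(V_r)\times C',
$$
where $S(\cdot)$ denotes the unit sphere. If $c=(v_1,\dots,v_r,c')$ then
$\rho(c)=\bigoplus r_{v_j}$.

\begin{theorem}\label{cw}
Assume {\rm(\ref{setup})} and {\rm(\ref{irred})}. An isometry $\gamma$ has constant
displacement if and only if there is an element $h\in P$ such that
\begin{itemize}
\item[{\rm(i)}] the fixed point set $E$ of $u=-\rho(h)$ is a section for $\rho(H)$
on $V$, and
\item[{\rm(ii)}] $\gh_E=\{Y\in\gh\mid\rho(Y)E=0\}$ projects onto
$\gg'/(\gg')^\gamma$.
\end{itemize}
In that case $(\rho(H),V)$ is admissible, and each $E_j=E\cap V_j$ has odd
dimension $\geq3$. If $\gamma$ has no reflection ideal, the conditions just say
that $\gg=\gh+\gg^\gamma$.
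\end{theorem}

\begin{proof}
Condition (ii) says that the connected subgroup $H_E$ for $\gh_E$ is transitive on
$C'$.

Let $\gamma$ have constant displacement, and take $h$ and $c$ from Proposition
\ref{goodpair}. Let $\gg_j$ be a $\varphi$--minimal ideal. If $\gf\cap\gg_j=0$
then $H$ is transitive on the corresponding factor of $C$, so $\gg_j$ is not a
reflection ideal. Otherwise Proposition \ref{rigidity} says that
$\gg_j=\so(V_j)$ and that $\gamma$ acts by a reflection. Define the action of
$\widehat G$ on $V_j$ as above. Then $c$ acts as some $r_{v_j}$ and $Xv_j=0$. So
$v_j$ lies in the $(-1)$--eigenspace $E_j$ of $h=\exp(-X)c$, and $\dim E_j$ is odd
because $h$ has determinant $-1$ on $V_j$. The centralizer of $h$ in $\so(V_j)$ is
the sum of $\so(E_j)$ and a subalgebra of $\so(E_j^\perp)\subset\ga$. Therefore
$\gf\cap\gg_j=\so(E_j)$ and $\dim E_j\geq3$.

The inner product on $\gg_j$ is $\varphi$--invariant, so it is a multiple of the
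trace form even when $\dim V_j=4$. Thus $\gf\perp\gh$ says that
$\gh E_j\perp E_j$. In particular $H$ is not transitive on $S(V_j)$, and $\gg_j$
is a reflection ideal.

Now put $v=\sum v_j\in E$. The relation $\gg=\gh+\gf+\ga$ says that the map
$$
\gh\to E^\perp\oplus\gg'/(\gg')^c,
$$
given by $Y\mapsto Yv$ and by projection, is surjective. So $\gh v=E^\perp$, which
gives (i). The stabilizer of $v$ in $\gh$ is $\gh_E$ by Lemma \ref{polar}(1), and
it maps onto $\gg'/(\gg')^c$. So $H_E$ is transitive on $C'$, which gives (ii).
\medskip

Conversely assume (i) and (ii). Then $\dim E_j\geq2$, since $H$ is not transitive
on $S(V_j)$. A maximal torus $S$ of $Z_H(h)$ acts trivially on $E$. By de
Siebenthal's theorem some $h'\in Sh$ has $\dist(h',C)=\dist(P,C)$. Note that
$\rho(h')=-1$ on $E$.

The points of $C$ nearest to $h'$ form a nonempty product set
$N_1\times\dots\times N_r\times N'$. Let $E_j'\supset E_j$ be the
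$(-1)$--eigenspace of $h'$ on $V_j$. As above, Lemma \ref{nearest}(1) gives
$N_j\subset S(E_j')$. The connected subgroup for $\so(E_j')$ centralizes $h'$ and
is transitive on $S(E_j')$, so $N_j=S(E_j')$.

The set of points of $C$ at distance $\dist(P,C)$ from $P$ is $H$--invariant. We
have just seen that it contains $\prod S(E_j)\times N'$. By (ii) it contains
$\prod S(E_j)\times C'$, and by (i) it is all of $C$. Now apply Lemma
\ref{equidistant}.
\end{proof}

\begin{corollary}\label{powers}
Let $\gamma$ have constant displacement. Then the centralizer of $\gamma^2$ in $G$
is transitive on $M$, and every power of $\gamma$ has constant displacement. If
$\gamma$ has a reflection ideal, then some finite cyclic group of isometries of
constant displacement satisfies {\rm(R)}.
\end{corollary}

\begin{proof}
Since $\gamma^2$ centralizes each $\so(V_j)$, (ii) gives
$\gg=\gh+\gg^{\gamma^2}$. That settles the even powers.

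Let $k$ be odd. By (ii), $\gamma^k$ has the same reflection ideals as $\gamma$.
Take $S$ as in the last proof and let $\gz$ be the centralizer of $\gs$ in $\gh$.
It is abelian by Lemma \ref{twisted}(1). For regular $v\in E$, taking
$S$--invariants in $V=E\oplus\gh v$ gives $V^S=E\oplus\gz v$. So $E$ is a section
for the torus $\exp\gz$ on $V^S$, and Lemma \ref{polar}(3) shows that $u^2=1$ on
$V^S$. For generic $s\in S$, the fixed point set of
$-\rho((sh)^k)=\rho(s)^ku^k$ lies in $V^S$, so it is $E$. Thus $(sh)^k$ satisfies
(i) and (ii) for $\gamma^k$.

The closure of $\langle\gamma\rangle$ in $I(M)$ is now a compact abelian group of
isometries of constant displacement. It acts on $\so(V_j)$ through a group of order
$2$. So an element of finite order in the component of $\gamma$ again has
$\so(V_j)$ as a reflection ideal.
\end{proof}

\section{The Admissible Representations}\label{sec7}

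We now make condition (i) of Theorem \ref{cw} explicit. Let $H\subset SO(V)$ be
compact and connected. Let $V=\bigoplus W_i$ be an orthogonal decomposition into
irreducible summands, trivial ones included, and let $H_i$ be the image of $H$ in
$SO(W_i)$.

\begin{theorem}\label{list}
$(H,V)$ is admissible if and only if each $(H_i,W_i)$ appears in
{\rm(\ref{table})}, $H$ contains $\prod[H_i,H_i]$, and $H$ has the same orbits as
$\prod H_i$. Its rank is then the sum of the ranks of the summands.
\end{theorem}

\begin{proof}
Suppose that the conditions hold, and choose $u_i$ and $E_i$ for each summand. If
$\gh_i$ has nonzero center, that center is spanned by a complex structure $J$.
Since $JE_i\perp E_i$, $u_i$ does not commute with $J$, so it sends $J$ to $-J$.
Thus $u=\bigoplus u_i$ acts as $-1$ on the center of $\bigoplus\gh_i$, and it
normalizes $H$. Its fixed point set $\bigoplus E_i$ is a section.

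Conversely let $u$ and $E$ be as in (\ref{adm}). Then $u$ preserves every orbit,
hence every $W_i$. So $E=\bigoplus(E\cap W_i)$, each $(H_i,W_i)$ is admissible, and
$E$ is also a section for $\prod H_i$. The two groups have the same orbits through
regular vectors, and then by continuity through all vectors. Let $v=\sum v_i$ be
regular and let $\gu_i$ be the stabilizer of $v_i$ in $\gh$. It is $u$--stable and
contains $\gh^u$, and $\gh=\gu_i+\gu_j$ for $i\ne j$. An ideal of $\gh$ inside
$\gu_i$ acts trivially on $W_i$. By Lemma \ref{twisted}(3), no simple ideal of
$\gh$ acts nontrivially on two summands. So $H\supset\prod[H_i,H_i]$.

It remains to show that an irreducible admissible $(H,V)$ is in (\ref{table}).
\medskip

{\bf Rank one.} Here $H$ is transitive on the unit sphere and
$\det u=(-1)^{\dim V-1}$. The groups transitive on spheres (see \cite{O1994}) that
are not in (\ref{table}) are $SU(k)$ and $U(k)$ with $k$ even; $Sp(k)$,
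$Sp(k)U(1)$ and $Sp(k)Sp(1)$ with $k\geq2$; and $Spin(7)$ and $Spin(9)$. In each
case $\dim V$ is even and the normalizer of $H$ lies in $SO(V)$. So none of them is
admissible.
\medskip

{\bf Higher rank.} By Dadok \cite{D1985} and Eschenburg and Heintze
\cite{EH1999}, $H$ lies in the connected linear isotropy group $K$ of an
irreducible symmetric space and has the same orbits as $K$. Further $H=K$, except
that $H$ may be
\begin{itemize}
\item $SU(p)\times SU(q)$ with $p\ne q$, $SU(n)$ with $n$ odd, or $Spin(10)$, in
types AIII, DIII, EIII, or
\item $SO(2)\times G_2$, $SO(2)\times Spin(7)$ or $SO(3)\times Spin(7)$, in type
BDI.
\end{itemize}
In the first three cases $K$ is generated by $H$ and its centralizer. In the last
three, the normalizer of $H=SO(p)\times B$ is $O(p)\otimes B$. So $u$ always
normalizes $K$. It therefore extends to an automorphism of the noncompact symmetric
Lie algebra $\gl=\gk+V$, in which $E$ is a Cartan subspace. For restricted roots
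and multiplicities see \cite[Chapter X]{H1978}.

The automorphism $u$ preserves each restricted root space and has no fixed vector
there. So it is $-1$ on each root space of dimension $1$. Hence there cannot be
roots $\alpha$, $\beta$, $\alpha+\beta$ of multiplicity $1$ with
$\langle\alpha,\beta\rangle<0$, for then
$[\gl_\alpha,\gl_\beta]=\gl_{\alpha+\beta}$. This excludes AI, CI, BDI of rank
$\geq3$, EI, EII, EV, EVI, EVIII, EIX, FI and G.

Next, $\gl^u=\gk^u\oplus E$, and $E$ is central in $\gl^u$. So
\begin{equation}\label{ranks}
\rank\gl^u-\rank\gk^u=\dim E\geq2.
\end{equation}
If $u$ is inner on $[\gk,\gk]$ and $\rank\gk=\rank\gl$, then the left side is at
most $1$. This excludes CII with $p\ne q$, BDI with $p=2$ and $q$ odd, and
$H=SO(2)\times Spin(7)$.

In types AIII with $p\ne q$ and EIII, $u$ sends the generator $J$ of the center of
$\gk$ to $-J$, which no inner automorphism of $\gl_\C$ does. So $u$ is outer, and
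$\rank\gl^u$ is $\lfloor(p+q)/2\rfloor$ or $4$, respectively. But $\rank\gk^u$ is at
least $\lfloor p/2\rfloor+\lfloor q/2\rfloor$ or $4$, respectively, contradicting
(\ref{ranks}).

What is left are the group manifolds, AII, EIV, BDI with $p=2$ and $q$ even, AIII
and CII with $p=q$, DIII and EVII, together with $SU(n)$ for odd $n$ in type DIII.
These are the last eight rows of (\ref{table}).
\end{proof}

\section{Applications to the Homogeneity Conjecture}\label{sec8}

We need one consequence of Onishchik's classification \cite{O1962}. If a compact
simple Lie algebra is a sum $\gg=\gu+\gu'$ of proper subalgebras then, up to order
and automorphism, $(\gg,\gu)$ is one of
\begin{equation}\label{oni}
(\su(2n),\gsp(n)),\qquad(\so(2n),\so(2n-1)),\qquad(\so(7),\gg_2).
\end{equation}
In the last case $\gu'$ is a standard $\so(5)$, $\so(5)\oplus\so(2)$ or $\so(6)$,
and all three occur.

\begin{theorem}\label{main}
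Assume {\rm(\ref{setup})} and {\rm(\ref{irred})}. Let $\Gamma$ be a finite group of
isometries of constant displacement on $M$. Then $\Gamma\backslash M$ is
homogeneous if and only if neither {\rm(R)} nor {\rm(S)} holds. In that case the
centralizer of $\Gamma$ in $G$ is already transitive on $M$.
\end{theorem}

\begin{proof}
For an ideal $\gb$ of $\gg$, write $\gh_\gb$ for the projection of $\gh$ to $\gb$.

Suppose that $\Gamma\backslash M$ is homogeneous. Let $\gi$ be the Lie algebra of
$I(M)$ and $\gi_o$ its isotropy subalgebra. Then $\gi=\gi_o+\gi^\Gamma$, and
$\gi_o$ normalizes $\gh$. By Proposition \ref{normalizes}, a semisimple ideal $\gb$
of $\gg$ is an ideal of $\gi$, so we can project this equation to $\gb$. In case
(R) we find that the normalizer of $\gh_\gb$ in $SO(V_j)$ is transitive on
$S(V_j)$. Then all $H$--orbits in $S(V_j)$ have the same dimension, contrary to
Theorem \ref{cw} and Lemma \ref{polar}(2). In case (S) we find
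$\so(7)=\gg_2+\so(4)$, which is false because $21>14+6$.
\medskip

Now suppose that neither (R) nor (S) holds. By Theorem \ref{cw},
\begin{equation}\label{each}
\gg=\gh+\gg^c\ \text{ for every $G$--conjugate $c$ of an element of }\Gamma.
\end{equation}
We will prove that $\gg=\gh+\gg^\Gamma$. Call an ideal {\em active} if it is
minimal among the nonzero semisimple $\Gamma$--stable ideals and $\Gamma$ acts
nontrivially on it.
\medskip

{\em Step 1. If an active ideal $\gb$ is not simple then $\gh_\gb=\gb$.}
Let $\gb_1\ne\gb_2$ be simple ideals of $\gb$, and take $\gamma\in\Gamma$ with
$\Ad(\gamma)\gb_1=\gb_2$. Let $\theta=\Ad(h)$ with $h\in P$. Conjugating $\gamma$ by
an element of $\exp\gb_2$, we get $c$ with $\Ad(c)=\theta$ on $\gb_1$. Write $Y_i$
for the component of $Y$ in $\gb_i$. The map $Y\mapsto Y_2-\theta Y_1$ kills
$\gg^c$, so by (\ref{each}) it maps $\gh$ onto $\gb_2$. Since
$\theta\gh_{\gb_1}=\gh_{\gb_2}$, it follows that $\gh$ projects onto each $\gb_i$.
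If its projection to $\gb_1\oplus\gb_2$ were proper, it would be the graph of an
isomorphism $\psi$, and $\psi-\theta$ would be bijective. But $\theta^{-1}\psi$ has
a nonzero fixed vector. So $\gh$ projects onto the sum of any two simple ideals of
$\gb$, and hence onto $\gb$.
\medskip

{\em Step 2. If an active ideal $\gb$ is simple then $\gb=\gh_\gb+\gb^\Gamma$.}
We may assume $\gh_\gb\ne\gb$. Let $\Phi$ be the group of automorphisms of $\gb$
induced by $\Gamma$. Then $\gb=\gh_\gb+\gb^\varphi$ for each $\varphi\in\Phi$.

Suppose first that $(\gb,\gh_\gb)$ is not in (\ref{oni}). Then
$(\gb,\gb^\varphi)$ is in (\ref{oni}) for each $\varphi\ne1$. It is not
$(\so(7),\gg_2)$, since all automorphisms of $\so(7)$ are inner. So every
$\varphi\neq1$ is an outer involution. The outer automorphism group of $\gb$ embeds
in the symmetric group $S_3$, so $|\Phi|=2$ and the assertion is clear.

Suppose next that $(\gb,\gh_\gb)$ is one of the two symmetric pairs in
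(\ref{oni}). Let $N$ be the corresponding simply connected symmetric space, whose
isometry algebra is $\gb$. Each element of $\Phi$ preserves the conjugacy class of
$\gh_\gb$, so it is induced by an isometry of $N$. All the isometries that induce
elements of $\Phi$ form a finite group. Each of them has transitive centralizer,
hence constant displacement. The Homogeneity Conjecture holds for $N$
\cite{W1962}, so $\gb=\gh_\gb+\gb^\Phi$.

Suppose finally that $(\gb,\gh_\gb)=(\so(7),\gg_2)$, so $\Phi\subset SO(7)$. Each
$g\in\Phi$ centralizes an $\so(5)$, so it has an eigenvalue $\varepsilon(g)=\pm1$ of
multiplicity $\geq5$. Three subspaces of codimension $\leq2$ in $\R^7$ have nonzero
intersection, so $\varepsilon$ is a homomorphism. Every element of the group
$\Phi^*=\{\varepsilon(g)g\}$ has trace $\geq3$, and the identity has trace $7$. By
averaging, $\Phi^*$ fixes a subspace of dimension $\geq4$. If that dimension is
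$\geq5$ then $\gb^\Phi\supset\so(5)$ and we are done. Otherwise
$\Phi^*\subset O(3)$ and its average trace on $\R^3$ is $0$. Its elements of
determinant $-1$ fix a nonzero vector of $\R^3$, so they have trace $1$. The
average trace over its rotation subgroup is $\geq0$. So there are no elements of
determinant $-1$. Then $\Phi=\Phi^*$ is a subgroup of $SO(3)$ without fixed
vectors, and we are in the excluded case (S).
\medskip

{\em Step 3. No simple ideal of $\gh$ has nonzero projection to two active
ideals.} Suppose that a simple ideal $\gq$ of $\gh$ has nonzero projection to
simple ideals $\gb_1$ and $\gb_2$ that lie in different active ideals. A group is
not the union of two proper subgroups, so some $\gamma\in\Gamma$ is the identity on
neither $\gb_1$ nor $\gb_2$. Take $\theta$ and $\varphi$ for $\gamma$ from
Proposition \ref{goodpair}. Let $\gl_i$ be the $\varphi$--minimal ideal containing
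$\gb_i$, and let $\gu_i$ be the kernel of $\gh\to\gl_i/\gl_i^\varphi$. The $\gu_i$
are $\theta$--stable subalgebras. They contain $\gh^\theta$ by (\ref{relations}),
and $\gh=\gu_1+\gu_2$ by (\ref{each}). By Lemma \ref{twisted}(3) we may assume
$\gq\subset\gu_1$. Since $H$ is transitive on the factor of $C$ for $\gl_1$, the
ideal $\gq$ acts trivially on that factor. But $\gl_1$ acts faithfully there,
because it is $\varphi$--minimal and $\varphi\ne1$ on it. This is a contradiction.
\medskip

If a compact connected Lie group is transitive on a simply connected manifold then
so is its semisimple part (see \cite{O1994}). Thus Steps 1 and 2 give
$\gb=[\gh_\gb,\gh_\gb]+\gb^\Gamma$ for each active $\gb$. By Step 3, $[\gh,\gh]$
projects onto the direct sum of the $[\gh_\gb,\gh_\gb]$. Hence
$[\gg,\gg]\subset\gh+\gg^\Gamma$. The same fact, applied to $M$, gives
$\gg=\gh+[\gg,\gg]$. So $\gg=\gh+\gg^\Gamma$.
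\end{proof}

Both (R) and (S) force $|\Gamma|$ to be even. With Lemma \ref{derham} and
\cite{W1962} we obtain

\begin{corollary}\label{odd}
On every space {\rm(\ref{setup})}, the Homogeneity Conjecture holds for groups
$\Gamma$ of odd order.
\end{corollary}

\begin{corollary}\label{which}
Assume {\rm(\ref{setup})} and {\rm(\ref{irred})}. The Homogeneity Conjecture fails on
$M$ if and only if either some isometry with a reflection ideal satisfies the
conditions of {\rm Theorem \ref{cw}}, or $\gg$ has an ideal $\so(7)$ in which the
projection of $\gh$ is $\gg_2$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{main}. The first condition is sufficient by
Corollary \ref{powers}. Under the second, let $\Gamma$ be the image in $I(M)$ of a
nonabelian finite subgroup of $Spin(3)\subset Spin(7)\subset G$. Each
$\gamma\in\Gamma$ centralizes an $\so(5)$ as well as the ideal complementary to
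$\so(7)$. So $\gg=\gh+\gg^\gamma$, and $\gamma$ has constant displacement. But
$\Gamma$ satisfies (S).
\end{proof}

For example, let $M=(Spin(7)\times G_2)/\diag\,G_2$. This is $Spin(7)$ with a
bi--invariant metric shrunk along the cosets of $G_2$. It is irreducible by Lemma
\ref{derham}, and it is not a sphere. If it were isometric to a simple group $L$,
then $\so(7)\oplus\gg_2\subset\gl\oplus\gl$ with $\dim\gl=21$. So $\so(7)$ would be
one of the two summands, and the metric on $Spin(7)$ would be bi--invariant. Hence
(\ref{irred}) holds. The quotient of $M$ by the quaternion group, or by the binary
icosahedral group, of $Spin(3)$ is therefore inhomogeneous, although the quotient
by each cyclic subgroup is homogeneous.

\begin{theorem}\label{simple}
Let $M=G/H$ be as in {\rm(\ref{setup})} with $G$ simple. The Homogeneity Conjecture
fails on $M$ if and only if $\gh\ne0$ and there is an isomorphism
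$\gg\cong\so(m)$, $m\geq5$, under which $H$ acts on $\R^m$ as one of the groups of
{\rm Theorem \ref{list}}, with odd rank $\geq3$.
\end{theorem}

\begin{proof}
$M$ is irreducible by Lemma \ref{derham}. If the conjecture fails then $M$ is not
symmetric, so (\ref{irred}) holds and $\gh\neq0$. Case (S) cannot occur, since
$Spin(7)/G_2$ is a round sphere. So (R) occurs, and Theorem \ref{cw} applies.

Conversely suppose that $H$ is as stated. Then $M$ is not a simple group $L$, since
$\gg\subset\gl\oplus\gl$ would give $\dim G\leq\dim M$. Nor is $M$ a sphere. For
the isotropy groups of $Spin(m)$ on spheres are $Spin(m-1)$ and its triality
images, and $Sp(1)$, $SU(3)$, $G_2$, $Spin(7)$ for $m=5,6,7,9$. All of these have
cohomogeneity $\leq2$ on $\R^m$. So (\ref{irred}) holds.

Take $u$ as in (\ref{adm}). The rank is odd, so $\det(-u)=-1$. Conjugation by $u$
lifts to an automorphism of $G=Spin(m)$ that preserves $H$, and so it defines an
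isometry $a$ of $M$ that fixes $o$. Choose a unit vector $w$ and an element
$g\in G$ over $-r_wu^{-1}\in SO(m)$, and put $\gamma=ga$. Then $\gg$ is a reflection
ideal of $\gamma$, and $h=g^{-1}\gamma\in P$ has $\rho(h)=-u$. Corollary
\ref{which} completes the proof.
\end{proof}

We close by placing these results among earlier ones.
\medskip

{\bf Isotropy--Split Spaces.}
For simple $G$, Theorem \ref{simple} gives the exact range of validity of the main
theorem of \cite{W2016}, and it needs no fibration and no condition on rank or on
$\Gamma$. The conjecture holds for every $H$ when $G$ is exceptional, or is $SU(n)$
with $n\ne4$, or is $Sp(n)$ with $n\ne2$. On the Stiefel manifold $SO(m)/SO(m-k)$,
with $m\geq5$ and $2\leq k\leq m-2$, the rank is $k+1$. So the conjecture holds
there precisely when $k$ is odd. (For $m=8$ and $k=3,5$ the half spin
representations restrict to $Sp(2)$ on $\bH^2$ and to $SU(2)$ on $\C^2\oplus\C^2$,
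which are not admissible.) The failure for even $k$ is due to \cite{YZ2026}.
\medskip

{\bf Earlier Normal Counterexamples.}
The counterexamples of Yan and Zhang \cite{YZ2026} are built from a reflection, as
in the proof of Theorem \ref{simple}. They correspond to products of entries from
the first row of (\ref{table}). Those of Yan, Zhang and Zhang \cite{YZZ2026}, where
$\Gamma\subset I^0(M)$, correspond to products of adjoint and little adjoint
modules. These are the first row with $n$ odd and the rows with $u_0=1$. The other
six rows give further spaces, such as $Spin(8)/SU(3)$ and the universal covers of
$SO(18)/(U(3)\cdot U(3))$ and $SO(54)/(U(1)\cdot E_6)$. The statement on powers in
Corollary \ref{powers} is proved in \cite{YZZ2026} for left translations, and for
$\gamma\in I^0(M)$ when $G$ is simple.
\medskip

{\bf Positive Euler Characteristic.}
Wolf's survey \cite{W2023} asks for a complete treatment of the case $\chi(M)>0$,
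including outer automorphisms. For normal metrics the de Rham factors then have
simple $G$, so Theorem \ref{simple} answers the question. The conjecture fails
exactly when some factor is isomorphic to
$$
SO(m)/[SO(m_1)\times\dots\times SO(m_a)\times U(k_1)\times\dots\times U(k_b)],
\qquad m=\textstyle\sum m_i+2\sum k_j,
$$
with all $m_i\geq1$, all $k_j$ odd, and $a+b$ odd and $\geq3$.
\medskip

{\bf Metrics That Are Not Normal.}
The first counterexample to the conjecture, by Xu and Deng \cite{XD2025}, uses a
left invariant metric on $Sp(2)$ and a cyclic group of odd order. Nguyen
\cite{N2026} has examples on $Sp(n)$ and $SU(2k)$ with cyclic groups of every order
$\geq3$. His metrics on $Sp(n)$ rescale the bi--invariant metric on $\gsp(1)$, on
$\gsp(n-1)$ and on their orthocomplement, so they are naturally reductive by
\cite{DZ1979}. Thus ``normal'' cannot be weakened to ``naturally reductive'' in
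Corollary \ref{odd}.

\end{document}
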